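\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\Box$\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dd}{\mathrm{d}}

\title{On Gauss Maps and Bernstein Theorems for Willmore Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An entire Willmore graph in $\R^3$ with bounded gradient is known to be a plane. We study the corresponding problem for critical points of $\int|H|^2$ in every dimension and codimension. We prove that a complete Willmore hypersurface is a hyperplane if its Gauss image lies in a cap of radius less than $\frac{\pi}{2}\sqrt{\sqrt2-1}\approx57.9^\circ$; in particular, entire Willmore graphs with $|Du|\le 1.59$ are affine in all dimensions. In arbitrary codimension the same conclusion holds for balls in the Grassmannian of radius less than $(\arctan2)/\sqrt2\approx44.9^\circ$. No integrability or decay of the curvature is assumed. In every codimension greater than one the bounded gradient theorem is false: there is a counterexample of radius $\arctan\sqrt2\approx54.7^\circ$, and Noether's conservation laws show that this radius is optimal among cylinders. The positive results are analogues, for a fourth order system, of the theorem of Hildebrandt, Jost and Widman \cite{HJW}, and they come with interior curvature estimates.
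\end{abstract}

\section{Introduction}
In 1961, Moser showed in \cite{Moser} that an entire minimal graph of codimension one with bounded gradient is a hyperplane, whatever its dimension. For surfaces this is true in any codimension \cite{ChernOsserman}. For general dimension and codimension, Hildebrandt, Jost and Widman \cite{HJW} obtained flatness when the Gauss image lies in a geodesic ball of explicit radius, and their hypothesis has since been weakened several times, for instance in \cite{Wang,JostXinYang}.

In this paper we consider the Bernstein problem for \emph{Willmore submanifolds}, by which we mean $n$-dimensional submanifolds of $\R^{n+m}$ that are critical for $\int|H|^2$, with $H$ the mean curvature vector. The results known to us concern $n=2$ and $m=1$. An entire Willmore graph in $\R^3$ is a plane if its second fundamental form is square integrable \cite{ChenLamm}, if its mean curvature is square integrable \cite{LuoSun}, or if it is radially symmetric \cite{ChenLi}. The closest work is the recent preprint \cite{Graphs}, which obtains interior estimates, and with them flatness, for such graphs under an arbitrary gradient bound. Outside this case we know only of the possibility of treating the equation as a perturbation of $\Delta^2u=0$, in the spirit of \cite{KochLamm}, which needs the slope to be below an unspecified small constant.

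We prove a Bernstein theorem for all $n$ and $m$, with explicit radii for the Gauss image that are independent of $n$ and take one value for $m=1$ and another for all $m\ge2$. We also show that the bounded gradient theorem fails whenever $m\ge2$. Our results fall short of determining the best radius. For $m\ge2$ they place it between $44.8^\circ$ and $54.8^\circ$, and for hypersurfaces of dimension $n\ge3$ they do not decide whether every bounded slope is allowed.

Section \ref{sec:background} collects the formulae we need: the Willmore equation, the Laplacian of a function of the Gauss map, and the convexity of distance in the Grassmannian. Then in Section \ref{sec:main} we state and prove our main estimate. Although the equation has order four, the product of $|H|$ with a suitable function of the Gauss map satisfies a second order differential inequality, and this bounds $|H|$ pointwise. In Section \ref{sec:bernstein} we construct such functions on geodesic balls and deduce the Bernstein theorems and the curvature estimates. Finally we use Noether's conservation laws to find the exact critical radius for cylinders. A cylinder over a helix serves as an example throughout.

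\subsection{Motivating Example}\label{sec:motiv}
Consider a curve in $\R^3$ with arc length $s$, Frenet frame $(T,N,B)$, curvature $\kappa$ and torsion $\tau$. The Euler-Lagrange equations of $\int\kappa^2\,\dd s$ are
\begin{equation}\label{elastica}
\kappa_{ss}-\kappa\tau^2+\tfrac12\kappa^3=0,\qquad (\kappa^2\tau)_s=0,
\end{equation}
and their solutions are the classical free elasticae \cite{LangerSinger}. Invariance under translations gives the conserved vector
\begin{equation}\label{force}
J=\begin{pmatrix}T&N&B\end{pmatrix}\begin{pmatrix}\kappa^2\\2\kappa_s\\2\kappa\tau\end{pmatrix}.
\end{equation}
Thus $\langle J,T\rangle=\kappa^2$, and an elastica whose curvature does not vanish is a graph over the direction of $J$. A helix solves (\ref{elastica}) exactly when $\kappa^2=2\tau^2$, and then its tangent makes the constant angle
$$\theta_*=\arctan\sqrt2\approx54.74^\circ$$
with $J$. One such helix is $t\mapsto(t,\sqrt2\cos t,\sqrt2\sin t)$, for which $\kappa=\sqrt2/3$ and $\tau=1/3$.

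The product of a free elastica with a Euclidean space is a Willmore submanifold, as we check in Example \ref{ex:helix}. Hence for all $n\ge1$ and $m\ge2$,
\begin{equation}\label{helix}
u:\R^n\to\R^m,\qquad u(x)=\sqrt2\,(\cos x_1,\ \sin x_1,\ 0,\dots,0),
\end{equation}
is a non-affine entire solution of the Willmore system. It is bounded, its differential has rank one and norm $\sqrt2$, and $\sqrt{\det(I+Du^TDu)}=\sqrt3$. So the theorem of \cite{Graphs} does not extend to higher codimension, and the Willmore analogues of the theorems in \cite{ChernOsserman,Wang,JostXinYang} are false. We will see that nothing of the kind can happen at moderately smaller slopes, and that for hypersurfaces it cannot happen even at slope $\sqrt2$.

\section{The Willmore Equation, the Gauss Map and the Grassmannian}\label{sec:background}
Throughout, $M$ is a smooth connected $n$-dimensional submanifold immersed in $\R^{n+m}$. We write $A$ for its second fundamental form, $\nabla^\perp$ for the normal connection and $\Delta$ for the Laplacian of the induced metric. In a local orthonormal tangent frame $e_1,\dots,e_n$ we set $A_{ij}=A(e_i,e_j)$ and $H=\sum_iA_{ii}$. All the material in this section is standard.

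\subsection{The Willmore Equation}
Under a normal variation $V$, the volume element changes by the factor $-\langle H,V\rangle$, and the normal part of the variation of $H$ is $\Delta^\perp V+\sum\langle V,A_{ij}\rangle A_{ij}$. The Euler-Lagrange system of $\int|H|^2$ is therefore
\begin{equation}\label{willmore}
\Delta^\perp H+\sum_{i,j}\langle H,A_{ij}\rangle A_{ij}-\tfrac12|H|^2H=0.
\end{equation}
We call $M$ \emph{Willmore} if (\ref{willmore}) holds. The system is invariant under similarities. For $n\neq2$ it is not conformally invariant.

On the open set where $H\ne0$, put
$$h=|H|,\qquad \ell=\log h,\qquad \omega=H/h,\qquad \sigma_k=\nabla^\perp_{e_k}\omega,\qquad A^\omega=\langle A,\omega\rangle.$$
Each $\sigma_k$ is orthogonal to $\omega$, and
\begin{equation}\label{gradH}
\nabla^\perp_{e_k}H=h\,(\ell_k\,\omega+\sigma_k),\qquad \ell_k=e_k(\ell).
\end{equation}
Since $\langle\Delta^\perp H,\omega\rangle=\Delta h-h|\sigma|^2$, where $|\sigma|^2=\sum_k|\sigma_k|^2$, the $\omega$-component of (\ref{willmore}) reads
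\begin{equation}\label{laplog}
\Delta\ell=-|\nabla\ell|^2+|\sigma|^2-|A^\omega|^2+\tfrac12h^2.
\end{equation}

\begin{example}\label{ex:helix}
Let $M=c\times\R^{n-1}$, where $c$ is a unit speed curve in $\R^{m+1}$ with curvature vector $k$. The only non-zero component of $A$ is $A_{11}=H=k$, so that (\ref{willmore}) becomes
\begin{equation}\label{curveEL}
(\nabla^\perp_s)^2k+\tfrac12|k|^2k=0.
\end{equation}
For a curve in $\R^3$ with $k=\kappa N$ this is the system (\ref{elastica}). In particular the graph of (\ref{helix}) is Willmore.
\end{example}

\subsection{The Gauss Map}
Let $G$ be the Grassmannian of unoriented $n$-planes in $\R^{n+m}$. Its tangent space at $P$ is $\operatorname{Hom}(P,P^\perp)$, and we give it the Hilbert-Schmidt metric $g$. The \emph{Gauss map} $\gamma:M\to G$ sends a point to its tangent plane. We have $\dd\gamma(e_k)=A(e_k,\cdot)$, so that $|\dd\gamma|^2=|A|^2$. By the Codazzi equation, the tension field of $\gamma$ is the homomorphism $e_k\mapsto\nabla^\perp_{e_k}H$; this is the theorem of Ruh and Vilms \cite{RuhVilms}. Hence, if $f$ is a smooth function on $G$ and $\Gamma=(\nabla f)\circ\gamma$, then
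\begin{equation}\label{lapf}
\Delta(f\circ\gamma)=\sum_k\Hess f\big(\dd\gamma(e_k),\dd\gamma(e_k)\big)+\sum_k\big\langle\Gamma e_k,\nabla^\perp_{e_k}H\big\rangle.
\end{equation}
For a minimal submanifold the last sum vanishes. For a Willmore submanifold it has no sign, and controlling it is the main point of Section \ref{sec:main}.

\subsection{Distance in the Grassmannian}\label{sec:dist}
We use the following facts from \cite{Wong1,Wong2}. Fix $P_0\in G$. The distance from $P_0$ to $P$ is $r(P)=(\sum_i\vartheta_i^2)^{1/2}$, where the $\vartheta_i$ are the principal angles between the two planes, and the injectivity radius is $\pi/2$. If $M$ is the graph of a function $u$ over $P_0$, then the numbers $\tan\vartheta_i$ are the singular values of $Du$. For orthonormal tangent vectors $X,Y$, written as $m\times n$ matrices, the sectional curvature is
\begin{equation}\label{sec}
\tfrac12|XY^T-YX^T|^2+\tfrac12|X^TY-Y^TX|^2.
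\end{equation}
It is at most $K$, where we take $K=1$ if $m=1$ and $K=2$ if $m\ge2$.

Let $\psi$ be an even real analytic function, and put $f=\psi(r)$ and $p=\psi'(r)$. Then $f$ is smooth where $r<\pi/2$. If $p\ge0$, the Hessian comparison theorem gives
\begin{equation}\label{comparison}
\Hess f\ \ge\ \psi''(r)\,\dd r\otimes\dd r+p\,\sqrt K\cot(\sqrt K\,r)\,(g-\dd r\otimes\dd r)
\end{equation}
for $0<r<\pi/(2\sqrt K)$.

\vspace{0.4cm}
\noindent{\bf Example \ref{ex:helix} (cont.)}
\emph{The tangent planes of the graph of (\ref{helix}) have one principal angle equal to $\theta_*$ and all the others zero, so its Gauss image lies on the sphere $r=\theta_*$. The geodesic from $P_0$ to such a plane has velocity of rank one. If $X$ has rank one, then (\ref{sec}) is at most $1$. Hence (\ref{comparison}) holds with $K=1$ at every point of this Gauss image.}
\vspace{0.4cm}

For minimal submanifolds we will rely on the following Liouville theorem.

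\begin{theorem}\label{thm:HJW}
(\textbf{Hildebrandt, Jost and Widman} \cite{HJW}) Give $\R^n$ a smooth metric that is uniformly equivalent to the Euclidean one. Let $\mathcal N$ be a complete Riemannian manifold with sectional curvature at most $K>0$, and let $\mathcal B\subset\mathcal N$ be a closed geodesic ball of radius less than $\pi/(2\sqrt K)$ that does not meet the cut locus of its centre. Then every harmonic map from $\R^n$ into $\mathcal B$ is constant.
\end{theorem}

\section{An Estimate for the Mean Curvature}\label{sec:main}
Multiplying a curvature by a convex function of the Gauss map, and applying the maximum principle to the product, is a familiar device for second order equations; see Ecker and Huisken \cite{EckerHuisken}, and Xin and Yang \cite{XinYang} for higher codimension. There it is applied to $|A|$, through Simons' identity. For Willmore submanifolds that identity contains second derivatives of $H$, and we work with $|H|$ instead. The term $\frac12h^2$ in (\ref{laplog}) can then absorb the last sum in (\ref{lapf}), provided the function has the following extra convexity in the direction of its gradient.

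\begin{definition}\label{def:adm}
Let $\mathcal K\subset G$ be compact. A smooth function $f$, defined near $\mathcal K$, is \emph{admissible} on $\mathcal K$ if there is $\delta\in(0,1]$ such that, at every point of $\mathcal K$,
\begin{equation}\label{adm1}
\Hess f\ \ge\ (1+\delta)\Big(g+\big(1+\tfrac12|\nabla f|^2\big)\,\dd f\otimes\dd f\Big)
\end{equation}
and, in the case $m\ge2$, also
\begin{equation}\label{adm2}
|\nabla f|^2\le\frac{2}{1+\delta}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ineq}
Let $M$ be Willmore, with $\gamma(M)\subset\mathcal K$, and let $f$ be admissible on $\mathcal K$. Then on the set where $H\ne0$, the function $F=\log|H|+f\circ\gamma$ satisfies
\begin{equation}\label{key}
\Delta F\ \ge\ \frac\delta8\,|H|^2-\Lambda\,|\nabla F|^2,\qquad \Lambda=1+\frac{1+2\max_{\mathcal K}|\nabla f|^2}{\delta}.
\end{equation}
\end{theorem}

\begin{proof}
We work at one point. Put $\mu=1/(1+\delta)$, $p=|\Gamma|$ and $\xi=\nabla(f\circ\gamma)$. Split $\Gamma$ into its parts along and orthogonal to the mean curvature,
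$$\Gamma e_k=a_k\,\omega+b_k,\qquad \langle b_k,\omega\rangle=0,$$
so that $p^2=|a|^2+|b|^2$. We regard $a=\sum a_ke_k$ as a tangent vector. Note that $b=0$ when $m=1$.

By (\ref{lapf}), (\ref{adm1}) and (\ref{gradH}),
$$\Delta(f\circ\gamma)\ \ge\ |A|^2+\Big(1+\delta+\frac{p^2}{2\mu}\Big)|\xi|^2+h\langle a,\nabla\ell\rangle+h\sum_k\langle b_k,\sigma_k\rangle.$$
We add this to (\ref{laplog}), and use $|A|^2\ge|A^\omega|^2$ together with
$$|\sigma|^2+h\sum_k\langle b_k,\sigma_k\rangle\ \ge\ -\tfrac14h^2|b|^2.$$
The result is
$$\Delta F\ \ge\ \tfrac12h^2-\tfrac14h^2|b|^2-|\nabla\ell|^2+\Big(1+\delta+\frac{p^2}{2\mu}\Big)|\xi|^2+h\langle a,\nabla\ell\rangle.$$
Substituting $\nabla\ell=\nabla F-\xi$ gives
\begin{equation}\label{split}
\Delta F\ \ge\ Q+\delta|\xi|^2+2\langle\nabla F,\xi\rangle+h\langle a,\nabla F\rangle-|\nabla F|^2,
\end{equation}
where
$$Q=\tfrac12h^2-\tfrac14h^2|b|^2+\frac{p^2}{2\mu}|\xi|^2-h\langle a,\xi\rangle.$$

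We claim that $Q\ge\delta h^2/4$. If $p=0$ then $Q=h^2/2$. If $p>0$, completing the square in $\xi$ yields
$$\frac{p^2}{2\mu}|\xi|^2-h\langle a,\xi\rangle\ \ge\ -\frac{\mu\,h^2|a|^2}{2p^2}.$$
Moreover,
$$\frac{|b|^2}{4}\ \le\ \frac{\mu\,|b|^2}{2p^2},$$
because either $m=1$ and $b=0$, or $p^2\le2\mu$ by (\ref{adm2}). Since $|a|^2+|b|^2=p^2$, we obtain
$$Q\ \ge\ \tfrac12(1-\mu)h^2=\frac{\delta h^2}{2(1+\delta)}\ \ge\ \frac{\delta h^2}{4},$$
as claimed. Finally,
$$\delta|\xi|^2+2\langle\nabla F,\xi\rangle\ge-\frac{|\nabla F|^2}{\delta},\qquad h\langle a,\nabla F\rangle\ge-\frac{\delta h^2}{8}-\frac{2p^2|\nabla F|^2}{\delta},$$
and inserting these in (\ref{split}) proves (\ref{key}).
\end{proof}

The inequality (\ref{key}) is strong enough to be localised.

\begin{theorem}\label{thm:H}
Let $u:B_R(0)\subset\R^n\to\R^m$ be smooth, and suppose that its graph is Willmore with Gauss image in $\mathcal K$. If $f$ is admissible on $\mathcal K$, then
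\begin{equation}\label{Hest}
|H|(0)\le\frac{C\sqrt n}{R},
\end{equation}
where $C$ depends only on $\delta$, on $\max_{\mathcal K}|\nabla f|$ and on the oscillation of $f$ on $\mathcal K$. In particular, an entire Willmore graph whose Gauss image lies in $\mathcal K$ is minimal.
\end{theorem}

\begin{proof}
By passing to smaller balls we may assume that $u$ is smooth on the closed ball. We may also assume $H(0)\ne0$. Regard $\eta=R^2-|x|^2$ as a function on the graph. As $x$ is the orthogonal projection of the position vector onto $\R^n$, and the Laplacian of the position vector is $H$, we have
$$|\nabla\eta|\le2R,\qquad -\Delta\eta\le2n+2Rh.$$

The continuous function $\eta\,h\,e^{f\circ\gamma}$ vanishes on the boundary, so it has a positive maximum at an interior point $z$. Its logarithm near $z$ is $F+\log\eta$. Hence at $z$,
$$\nabla F=-\frac{\nabla\eta}{\eta},\qquad \Delta F\le-\frac{\Delta\eta}{\eta}+\frac{|\nabla\eta|^2}{\eta^2}.$$
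By Theorem \ref{thm:ineq},
$$\frac\delta8h^2\ \le\ \frac{4(\Lambda+1)R^2}{\eta^2}+\frac{2n+2Rh}{\eta}$$
at $z$. Put $y=h(z)\eta(z)/R$. Multiplying by $\eta^2/R^2$ and using $\eta\le R^2$, we find
$$\frac\delta8y^2\le4(\Lambda+1)+2n+2y,$$
so that $y\le C_1\sqrt n$, with $C_1$ depending only on $\delta$ and $\Lambda$. Comparing the values at $0$ and at $z$ gives
$$R^2\,h(0)\le C_1\sqrt n\,R\,\exp\Big(\max_{\mathcal K}f-\min_{\mathcal K}f\Big),$$
which is (\ref{Hest}). For an entire graph, we centre the ball at any point and let $R\to\infty$.
\end{proof}

\noindent{\bf Example \ref{ex:helix} (cont.)}
\emph{The constant $2$ in (\ref{adm2}) is optimal. Let $\mathcal K$ be the Gauss image of the graph of (\ref{helix}). Given any $p>\sqrt2$, take $f=\psi(r)$ with $\psi'(\theta_*)=p$ and $\psi''(\theta_*)>1+p^2+\frac12p^4$. We saw that (\ref{comparison}) holds on $\mathcal K$ with $K=1$, and $p\cot\theta_*=p/\sqrt2>1$. Hence (\ref{adm1}) holds on $\mathcal K$ for all small $\delta>0$, while $|\nabla f|^2=p^2$ is as close to $2$ as we please. Since this entire graph is not minimal, Theorem \ref{thm:H} becomes false if $2$ is replaced by any larger number.}

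\section{Bernstein Theorems}\label{sec:bernstein}
We now apply Theorem \ref{thm:H} to the closed geodesic balls $\mathcal B_\theta=\{r\le\theta\}\subset G$. Define
$$\theta_1=\int_0^\infty\frac{\dd p}{1+p^2+\frac12p^4}=\frac\pi2\sqrt{\sqrt2-1}\approx57.92^\circ,\qquad \theta_2=\frac{\arctan2}{\sqrt2}\approx44.86^\circ.$$
The integral is evaluated with $\int_0^\infty(x^4+2\alpha x^2+\beta^2)^{-1}\dd x=\pi/\big(2\beta\sqrt{2(\alpha+\beta)}\big)$, taking $\alpha=1$ and $\beta=\sqrt2$. In this section we say that $\theta$ is \emph{subcritical} if
$$\theta<\theta_1\ \text{ when }m=1,\qquad\qquad \theta<\theta_2\ \text{ when }m\ge2.$$
A subcritical $\theta$ is less than $\pi/(2\sqrt K)$.

\begin{theorem}\label{thm:adm}
If $\theta$ is subcritical, then there is an admissible function $f$ on $\mathcal B_\theta$. The quantities $\delta$, $\max|\nabla f|$ and $\max f-\min f$ depend only on $\theta$ and on whether $m=1$ or $m\ge2$.
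\end{theorem}

\begin{proof}
We take $f=\psi(r)$, where $\psi(0)=0$ and $p=\psi'$ is an odd analytic function. By (\ref{comparison}), the inequality (\ref{adm1}) holds on $0<r\le\theta$, and then by continuity at $P_0$, as soon as
\begin{equation}\label{two}
p'\ge(1+\delta)\big(1+p^2+\tfrac12p^4\big)\qquad\text{and}\qquad p\,\sqrt K\cot(\sqrt K\,r)\ge1+\delta.
\end{equation}
We will use the fact that $\tan(\lambda t)\ge\lambda\tan t$ for $\lambda\ge1$ and $0\le\lambda t<\pi/2$.

Suppose first that $m=1$, so that $K=1$. Let $P$ solve $P'=1+P^2+\frac12P^4$ with $P(0)=0$. This function is odd and analytic on $(-\theta_1,\theta_1)$, and $P(t)\ge\tan t$ for $0\le t<\theta_1$. Choose $\delta\in(0,1]$ with $(1+\delta)\theta<\theta_1$ and set
$$p(r)=P\big((1+\delta)r\big).$$
The first condition in (\ref{two}) is then an equality. The second holds since $p(r)\ge\tan((1+\delta)r)\ge(1+\delta)\tan r$.

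Suppose next that $m\ge2$, so that $K=2$. Set
$$p(r)=\frac{1}{\sqrt2}\tan\big(\sqrt2\,(1+\delta)\,r\big).$$
As $\tan(\sqrt2\,\theta)<2$, we may choose $\delta\in(0,1]$ so small that $(1+\delta)\theta<\theta_2$ and $p(\theta)^2\le2/(1+\delta)$. Then (\ref{adm2}) holds on $\mathcal B_\theta$. Since $p^2\le2$ there,
$$p'=(1+\delta)(1+2p^2)\ge(1+\delta)\big(1+p^2+\tfrac12p^4\big).$$
Lastly, $p\sqrt2\cot(\sqrt2\,r)=\tan(\sqrt2(1+\delta)r)/\tan(\sqrt2\,r)\ge1+\delta$.
\end{proof}

\subsection{Complete Submanifolds and Entire Graphs}

\begin{theorem}\label{thm:main}
Let $n,m\ge1$, and let $M$ be a complete connected $n$-dimensional Willmore submanifold immersed in $\R^{n+m}$. If the Gauss image of $M$ lies in a closed geodesic ball of subcritical radius, then $M$ is an affine $n$-plane.
\end{theorem}

\begin{proof}
Let the ball be $\mathcal B_\theta$, with centre $P_0$, and let $\Pi:M\to P_0$ be the orthogonal projection. All principal angles are at most $\theta<\pi/2$, so that
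$$\cos\theta\,|v|\le|\dd\Pi(v)|\le|v|$$
for every tangent vector $v$. The pull-back of the Euclidean metric by $\Pi$ is therefore complete. Thus $\Pi$ is a covering map, and so a diffeomorphism. It follows that $M$ is an entire graph over $P_0$, whose metric is uniformly equivalent to the Euclidean one.

By Theorems \ref{thm:adm} and \ref{thm:H}, $M$ is minimal. Hence its Gauss map is harmonic. Since $\theta<\pi/(2\sqrt K)\le\pi/2$, Theorem \ref{thm:HJW} applies and shows that the Gauss map is constant.
\end{proof}

For graphs the hypothesis can be expressed in terms of the gradient.

\begin{theorem}\label{thm:graphs}
Let $u:\R^n\to\R^m$ be smooth, with Willmore graph. Then $u$ is affine in each of the following cases:
\begin{enumerate}
\item $m=1$ and $\sup|Du|<\tan\theta_1=1.595\ldots$;
\item $m$ is arbitrary and $\sqrt{\det(I+Du^TDu)}\le1.35$.
\end{enumerate}
\end{theorem}

\begin{proof}
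An entire graph is complete. In the first case, $r\circ\gamma=\arctan|Du|$. In the second, the inequality $t^2\le-2\log\cos t$ gives
$$(r\circ\gamma)^2=\sum_i\vartheta_i^2\le\log\det(I+Du^TDu)\le2\log1.35<0.601,$$
whereas $\theta_2^2>0.612$ and $\theta_1>\theta_2$. In both cases Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
\emph{We have $\theta_2<\theta_*<\theta_1$. So in every dimension, slope $\sqrt2$ forces a Willmore hypersurface to be flat but allows the example (\ref{helix}) in codimension two. The difference lies in the terms $b$ and $\sigma$ in the proof of Theorem \ref{thm:ineq}, which record the turning of $H$ in the normal bundle.}
\end{remark}

\subsection{Interior Curvature Estimates}

\begin{theorem}\label{thm:curv}
Let $\theta$ be subcritical, and let $u:B_R(0)\subset\R^n\to\R^m$ be smooth, with Willmore graph and Gauss image in the ball $\mathcal B_\theta$ centred at $\R^n\times\{0\}$. Then
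$$|H|(0)\le\frac{C(\theta)\sqrt n}{R},\qquad\qquad |A|(0)\le\frac{C(n,m,\theta)}{R}.$$
\end{theorem}

\begin{proof}
The first estimate follows from Theorems \ref{thm:H} and \ref{thm:adm}. Suppose the second fails. After scaling, there are solutions $u_j$, smooth on the closed unit ball, with $|A_j|(0)\to\infty$. Let $x_j$ maximise $(1-|x|)\,|A_j|(x)$. Translate the point of the graph over $x_j$ to the origin and dilate by the factor $|A_j|(x_j)$. This produces Willmore graphs over balls that exhaust $\R^n$, with Gauss image in $\mathcal B_\theta$, and with
$$u(0)=0,\qquad |A|\le2,\qquad |A|(0)=1.$$
In particular $Du$ and $D^2u$ are uniformly bounded.

We check that all higher derivatives are locally uniformly bounded. Regard $H=(H',H'')$ as a map into $\R^n\times\R^m$, and let $(g^{ij})$ be the inverse of the matrix $I+Du^TDu$. Then
\begin{eqnarray*}
\Delta H&=&\Delta^\perp H-\sum\langle H,A_{ij}\rangle A_{ij}-2\sum\langle\nabla^\perp_{e_i}H,A_{ij}\rangle e_j-\sum\langle H,\nabla^\perp_{e_j}H\rangle e_j,\\
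\sum g^{ij}\,\partial_i\partial_ju&=&H''-Du\,H'.
\end{eqnarray*}
By (\ref{willmore}), the first equation gives $|\Delta H|\le C(1+|DH|)$. In the coordinates $x$, the operator $\Delta$ is uniformly elliptic, with Lipschitz leading coefficients and bounded first order coefficients. The interior $W^{2,q}$ estimates and interpolation \cite[Chapter 9]{GT} therefore bound $H$ locally in $C^{1,\alpha}$. Applying the Schauder estimates alternately to the second equation and to the first now bounds every derivative of $u$.

A subsequence thus converges smoothly on compact sets to an entire Willmore graph with Gauss image in $\mathcal B_\theta$ and $|A|(0)=1$. This contradicts Theorem \ref{thm:main}.
\end{proof}

\subsection{The Critical Radius for Cylinders}
For cylinders over curves the critical radius can be found exactly. We use the conservation laws for translations and rotations, which for elasticae go back to \cite{LangerSinger}. As in (\ref{force}), the first of them is a moving frame applied to a vector of invariants, and its length is a first integral of the Euler-Lagrange equations; see \cite{GM} for this structure in general.

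\begin{theorem}\label{thm:cyl}
Let $M=c\times L\subset\R^{n+m}$ be a complete Willmore cylinder, where $L$ is an $(n-1)$-plane and $c$ is a curve in $L^\perp$. If the Gauss image of $M$ lies in a closed ball of radius $\theta<\theta_*$, then $M$ is an affine plane. For $m\ge2$ this is false when $\theta=\theta_*$.
\end{theorem}

\begin{proof}
The last assertion is the example (\ref{helix}). For the first, parametrise $c$ by arc length $s\in\R$, and write $T=c'$, $k=T'$, $y=|k|^2$ and $\nabla k=\nabla^\perp_sk=k'+yT$. Put
$$J=yT+2\nabla k=3yT+2k'.$$
Differentiating, we find $J'=2\nabla^2k+yk$, which vanishes by (\ref{curveEL}). Also
$$(c\wedge J-2\,T\wedge k)'=T\wedge J-2\,T\wedge k'=0.$$
Suppose that $c$ is not a straight line. Since $y=\langle J,T\rangle$, we have $J\ne0$ and $y\le|J|$. Hence $k$ is bounded, and by the second law so is the component of $c$ orthogonal to $J$.

The first integral is $|J|^2=y^2+4|\nabla k|^2$. Using it, we obtain
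$$y'=\langle J,k\rangle,\qquad y''=\langle J,k'\rangle=2|\nabla k|^2-y^2=\tfrac12\big(|J|^2-3y^2\big).$$
As $y'$ is bounded, the mean of $y^2$ over $[0,S]$ tends to $|J|^2/3$ as $S\to\infty$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{drift}
|c(S)-c(0)|\le O(1)+\frac1{|J|}\int_0^Sy\,\dd s\le\Big(\frac1{\sqrt3}+o(1)\Big)S.
\end{equation}

Now let $P_0$ be the centre of the ball. Since $\dim P_0>\dim L$, there is a unit vector $v\in P_0$ orthogonal to $L$. Its projection onto a tangent plane of $M$ is $\langle v,T\rangle T$, and this has length at least $\cos\theta$. After changing the sign of $v$ if necessary, we have $\langle v,T\rangle\ge\cos\theta$ for all $s$, so that $|c(S)-c(0)|\ge S\cos\theta$. Then (\ref{drift}) gives $\cos\theta\le1/\sqrt3=\cos\theta_*$, contrary to the hypothesis.
\end{proof}

\section{Conclusion}
The Bernstein theorems previously known to us for the Willmore equation concern surfaces in $\R^3$. Theorem \ref{thm:main} gives one in every dimension and codimension, with explicit radii and with no hypothesis on the curvature, and Theorem \ref{thm:curv} gives the corresponding interior estimates. The example (\ref{helix}) shows that in codimension two or more a gradient bound alone is never enough.

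Two questions remain. For $m\ge2$ the critical radius lies in $[\theta_2,\theta_*]$. Theorem \ref{thm:cyl}, and the optimality of the constant in (\ref{adm2}), suggest that it equals $\theta_*$, but we have not proved this. For $m=1$ the critical radius is at least $\theta_1$ in every dimension, and we have not determined whether it is less than $\pi/2$ in some dimension.

\end{document}
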